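\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newcommand{\C}{\mathcal{C}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\sm}{\wedge}
\newcommand{\pp}{\mathbin{\square}}
\newcommand{\cof}{\textup{-cof}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Algebras in monoidal model categories\\[1mm]
by a retract argument}

\vspace{0.8cm}
\parbox{10cm}{Abstract: We give a short proof of the Schwede--Shipley
theorem on model structures for algebras and modules. A retract argument
replaces the analysis of pushouts of monoids.

\medskip
2020 AMS Math.\ Subj.\ Class.: primary 18N40, secondary 55U35, 18M05}
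\end{center}

\section{Summary}

This paper gives a new proof of the theorem of Schwede and Shipley that
modules and algebras in a monoidal model category inherit model structures
when the monoid axiom holds (Theorem \ref{main}). The difficulty in that
theorem is to control the map underlying a cofibration of monoids
$f\colon X\to Y$. We do this in Lemma \ref{key}, as follows. Factor $f$ as
$X\to E\to Y$ by the small object argument in the category of left
$X$-\emph{modules}, where colimits are the underlying ones. The lifting
property of $f$ extends the action of $X$ on $E$ to an action of $Y$. Letting
$Y$ act on the image of the unit gives a section $Y\to E$, so $f$ is a retract
of $X\to E$. No pushout of monoids is computed, and there is no filtration and
no induction over cells.

\medskip

The original proof [SS1, Lemma 5.2] builds the pushout along a map of free
monoids from colimits of punctured cubes. One then has to construct a
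multiplication on the result and verify its associativity and its universal
property. The later proofs under the monoid axiom that we know of, such as
those in [Ha], [Mu], [BB, Thm.\ 3.1] and [PS], also analyze these pushouts.
That analysis has further uses, for example for left properness, which we do
not address. Quillen's path object argument ([Q, II.4], [BM, 2.6]) avoids
pushouts, but it needs fibrant replacements and path objects for monoids as
additional input.

\medskip

Our main tool, the endomorphism monoid of a map, is not new; cf.\ [K] and [R].
The closest earlier argument is that of Berger and Moerdijk
[BM, Thm.\ 3.5(b)], who use its operadic form to lift an action of a cofibrant
operad along an acyclic fibration with cofibrant source. Studying a free
construction through its actions goes back to van der Waerden [vdW], and also
underlies Kelly's algebraically free monoids [K, \S 23]. What appears to be new
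is to apply this tool to a module factorization of $f$ itself, chosen so that
$X$ need not be cofibrant. The remaining steps (Lemma \ref{closure}, Lemma
\ref{transfer} and the treatment of modules) are standard and essentially as in
[SS1]. We include their proofs. Beyond basic category theory, we quote only the
small object argument and the existence of limits and colimits of algebras over
a triple. Both are stated in the appendix.

\section{Monoidal model categories}

Let $\C$ be a complete and cocomplete closed symmetric monoidal category, with
product $\sm$, unit $\unit$ and internal Hom $[-,-]$. We suppress associativity
and unit isomorphisms. The \emph{pushout product} of $a\colon K\to L$ and
$b\colon K'\to L'$ is
\[ a\pp b\colon\ K\sm L'\cup_{K\sm K'}L\sm K'\longrightarrow L\sm L'. \]

Given a class $G$ of maps in a cocomplete category, a map is
\emph{$G$-injective} if it has the right lifting property for $G$. It is a
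\emph{$G$-cofibration} if it has the left lifting property for all
$G$-injectives. The class $G\cof$ of $G$-cofibrations is closed under cobase
change, transfinite composition and retracts. Transfinite composites of cobase
changes of maps in $G$ are called \emph{regular} $G$-cofibrations. If $F$ is
left adjoint to $U$, then $p$ is $FG$-injective exactly when $Up$ is
$G$-injective. Hence
\begin{equation}\label{adjoint}
F(G\cof)\subseteq (FG)\cof\qquad\text{for every left adjoint $F$.}
\end{equation}

\begin{definition}[{[SS1, 2.1 and 2.2]}]
A model structure makes $\C$ a \emph{monoidal model category} if it satisfies
the \emph{pushout product axiom}: for cofibrations $a$ and $b$, the map
$a\pp b$ is a cofibration, which is acyclic if $a$ or $b$ is. The \emph{monoid
axiom} asks that all transfinite composites of cobase changes of maps $Z\sm j$,
with $Z$ any object and $j$ any acyclic cofibration, be weak equivalences.
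\end{definition}

We use the two axioms through the following lemmas.

\begin{lemma}\label{closure}
Let $A$, $B$ and $S$ be classes of maps in $\C$. If $a\pp b\in S\cof$ for all
$a\in A$ and $b\in B$, then the same is true for all $a\in A\cof$ and
$b\in B\cof$.
\end{lemma}

\begin{proof}
Let $a\colon K\to L$ be in $A$ and let $p\colon E\to Y$ be $S$-injective. By
adjunction, $a\pp b$ has the left lifting property for $p$ exactly when $b$ has
it for $[L,E]\to[K,E]\times_{[K,Y]}[L,Y]$. This last map is therefore
$B$-injective, so $a\pp b\in S\cof$ for every $b\in B\cof$. Now repeat the
argument in the other variable.
\end{proof}

\begin{lemma}\label{acyclic}
Let $\C$ be a monoidal model category which satisfies the monoid axiom and in
which all objects are small. If $S$ is a set of maps of the form $Z\sm j$, with
$j$ an acyclic cofibration, then every $S$-cofibration is a weak equivalence.
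\end{lemma}

\begin{proof}
By Lemma \ref{small} it is a retract of a regular $S$-cofibration, to which the
monoid axiom applies.
\end{proof}

\section{Model categories of algebras and modules}

Let $R$ be a monoid in $\C$. The forgetful functor from left $R$-modules to
$\C$ has the left adjoint $R\sm-$ and the right adjoint $[R,-]$, and it creates
limits and colimits. For commutative $R$, the modules form a closed symmetric
monoidal category under $\sm_R$, and the free module functor is strong
monoidal. The monoids in this category are the \emph{$R$-algebras}. Weak
equivalences and fibrations of modules and of algebras are detected in $\C$,
and cofibrations are defined by lifting against the acyclic fibrations. The
following theorem is proved in Section \ref{proofs}.

\begin{theorem}[Schwede--Shipley]\label{main}
Suppose that the monoidal model category $\C$ is cofibrantly generated and
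satisfies the monoid axiom, and that all its objects are small. Let $R$ be a
monoid in $\C$.
\begin{enumerate}
\item[(1)] The left $R$-modules form a cofibrantly generated model category.
\item[(2)] If $R$ is commutative, this model category is monoidal and satisfies
the monoid axiom.
\item[(3)] If $R$ is commutative, the $R$-algebras form a cofibrantly generated
model category. If $X\to Y$ is a cofibration of $R$-algebras and $X$ is
cofibrant as an $R$-module, then $X\to Y$ is a cofibration of $R$-modules. If
$\unit$ is cofibrant in $\C$, then cofibrant $R$-algebras have cofibrant
underlying $R$-modules.
\end{enumerate}
\end{theorem}

\begin{remark}\label{wording}
This is [SS1, Thm.\ 3.1] in its published form [SS2, Thm.\ 4.1]. The second
assertion of (3) is worded differently in [SS1]. There $\unit$ is assumed
cofibrant, which is unnecessary, and $X$ is assumed cofibrant ``in $\C$''. The
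proof in [SS1] first replaces $\C$ by the category of $R$-modules, so what it
uses is cofibrancy of $X$ as an $R$-module. The two conditions agree for
$R=\unit$. For general $R$ the literal wording is false, as the second example
below shows.
\end{remark}

\section{Examples}

Neither example is needed for the proof.

\medskip\noindent
{\bf Differential graded rings.}
Here the argument can be written with elements. Let $f\colon X\to Y$ be a
cofibration of differential graded rings, with $X$ cofibrant as a complex.
Factor $f$ in left $X$-modules as a cofibration $i\colon X\to E$ followed by an
acyclic fibration $p\colon E\to Y$. Then $i$ is a cofibration of complexes, so
the complex $E$ is cofibrant and $[E,p]$ is an acyclic fibration. The
differential graded ring
\[ M=\{(\varphi,y)\in[E,E]\times Y\ :\ p(\varphi(e))=y\cdot p(e)
   \text{ for all } e\in E\} \]
receives a map from $X$, and its projection to $Y$ is a base change of $[E,p]$.
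So the projection has a section $y\mapsto(\varphi_y,y)$ under $X$. The map
$y\mapsto\varphi_y(i(1))$ makes $f$ a retract of $i$, hence a cofibration of
complexes.

\medskip\noindent
{\bf Algebras over a polynomial ring.}
Let $\C$ be the category of chain complexes over a field $k$, in which all
objects are cofibrant. Put $R=k[x]$ and $X=R/(x)$, in degree zero. The map
$X\to X[t]$ is a cofibration of $R$-algebras, being a cobase change of
$R\to R[t]$. If it were a cofibration of $R$-modules, its cokernel would be
cofibrant, and so would the summand $X$ of that cokernel. But the acyclic
fibration from the complex $(R\xrightarrow{x}R)$ to $X$ has no $R$-linear
section. This justifies Remark \ref{wording}.

\section{Proofs}\label{proofs}

Throughout, $\C$ satisfies the hypotheses of Theorem \ref{main}, and $I$ and
$J$ are its sets of generating cofibrations and generating acyclic
cofibrations.

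\begin{proof}[\bf Proof of Theorem \ref{main} (1)]
Modules are the algebras over the colimit preserving triple $R\sm-$. Let $F$ be
the free module functor. By (\ref{adjoint}) for the forgetful functor, an
$FJ$-cofibration is an $(R\sm J)$-cofibration in $\C$. It is a weak equivalence
by Lemma \ref{acyclic}, so Lemma \ref{transfer} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main} (2)]
The pushout product of $Fa$ and $Fb$ over $R$ is $F(a\pp b)$. By
(\ref{adjoint}) it lies in $FI\cof$ for $a,b\in I$, and in $FJ\cof$ for
$a\in I$ and $b\in J$. Lemma \ref{closure}, applied in $R$-modules, gives the
pushout product axiom.

For a module $N$, the functor $N\sm_R-$ from modules to $\C$ is a left adjoint
which takes $FJ$ to $N\sm J$. So it takes acyclic cofibrations to
$(N\sm J)$-cofibrations. A transfinite composite of cobase changes of maps
$N_\alpha\sm_R j_\alpha$, with each $j_\alpha$ an acyclic cofibration of
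modules, is therefore an $S$-cofibration in $\C$ for the set
$S=\bigcup_\alpha N_\alpha\sm J$. Lemma \ref{acyclic} gives the monoid axiom.
\end{proof}

For part (3), write $TK=\coprod_{n\ge0}K^{\sm n}$ for the free monoid on $K$
[MacL, VII.3]. One lemma yields both the model structure and the statement
about cofibrations.

\begin{lemma}\label{key}
Let $G$ be $I$ or $J$, and let $f\colon X\to Y$ be a $TG$-cofibration of
monoids. Then $f$ is an $S$-cofibration in $\C$, where
\[ S=\{\,X^{\sm n}\sm g\ :\ n\ge0,\ g\in G\,\}. \]
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{main} (3), assuming Lemma \ref{key}]
Every $R$-module $N$ is small. Indeed, the set of module maps $N\to N'$ is the
equalizer of two natural maps $\C(N,N')\rightrightarrows\C(R\sm N,N')$, the
objects $N$ and $R\sm N$ are small in $\C$, and filtered colimits of sets
commute with equalizers. Together with (2), this shows that the category of
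$R$-modules satisfies the hypotheses of the theorem. Its unit $R=F\unit$ is
cofibrant if $\unit$ is. So we may assume $R=\unit$.

Monoids are the algebras over the triple $T$. This triple preserves filtered
colimits, because $\sm$ does so in each variable. For $G=J$, Lemmas \ref{key}
and \ref{acyclic} show that $TJ$-cofibrations are weak equivalences. So Lemma
\ref{transfer} provides the model structure, and its cofibrations are the
$TI$-cofibrations.

Now let $f\colon X\to Y$ be a cofibration of monoids with $X$ cofibrant in
$\C$, and take $G=I$. By the pushout product axiom, $X\sm-$ preserves
cofibrations. So $S$ consists of cofibrations, and $f$ is a cofibration in $\C$
by Lemma \ref{key}. The last assertion is the case $X=\unit$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{key}]
\emph{Step 1: factor $f$ as a map of modules.}
Regard $Y$ as a left $X$-module through $f$. Free $X$-modules are small by
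adjunction. So the small object argument, applied to the free module maps on
$S$, factors $f$ in left $X$-modules as
\[ X\xrightarrow{\ i\ }E\xrightarrow{\ p\ }Y. \]
In $\C$, the map $p$ is $S$-injective by adjunction, and $i$ is an
$(X\sm S)$-cofibration by (\ref{adjoint}) for the forgetful functor. Since
$X\sm S\subseteq S$, we have $i\in S\cof$. It remains to show that $f$ is a
retract of $i$.

\medskip
\emph{Step 2: the map $[E,p]\colon[E,E]\to[E,Y]$ is $G$-injective.}
For $g,g'\in G$, the pushout product axiom gives $g\pp g'\in G\cof$. So by
(\ref{adjoint}),
\[ g\pp(X^{\sm n}\sm g')\ \cong\ X^{\sm n}\sm(g\pp g')\ \in\ S\cof. \]
Lemma \ref{closure}, with $A=G$ and $B=S$, now gives $g\pp i\in S\cof$ for
every $g\colon K\to L$ in $G$. The map $g\sm E$ is the composite
\[ K\sm E\longrightarrow K\sm E\cup_{K\sm X}L\sm X
   \xrightarrow{\ g\pp i\ }L\sm E, \]
and the first arrow is a cobase change of $g\sm X\cong X\sm g\in S$. Thus
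$g\sm E$ is an $S$-cofibration and has the left lifting property for $p$. By
adjunction, $g$ has the left lifting property for $[E,p]$.

\medskip
\emph{Step 3: let $Y$ act on $E$.}
Let $\mu$ be the multiplication of $Y$, and let $\eta_X$, $\eta_Y$ be the
units. Form the pullback in $\C$
\[ \begin{CD}
M @>>> [E,E]\\
@V{q}VV @VV{[E,p]}V\\
Y @>>> [E,Y]
\end{CD} \]
whose lower map is adjoint to $\mu(Y\sm p)\colon Y\sm E\to Y$. By Step 2, $q$
is $G$-injective. A map $Z\to M$ is a pair of maps $a\colon Z\sm E\to E$ and
$b\colon Z\to Y$ such that
\begin{equation}\label{pair}
p\,a=\mu(b\sm p).
\end{equation}

The subobject $M$ of $[E,E]\times Y$ is a submonoid, where $[E,E]$ is a monoid
under composition. Indeed, the unit $(\id_E,\eta_Y)$ satisfies (\ref{pair}). If
$(a,b)$ and $(a',b')$ satisfy (\ref{pair}), then so does their product
$\bigl(a(Z\sm a'),\,\mu(b\sm b')\bigr)$, because
\[ p\,a(Z\sm a')=\mu(b\sm pa')=\mu\bigl(b\sm\mu(b'\sm p)\bigr)
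   =\mu\bigl(\mu(b\sm b')\sm p\bigr). \]
So $q$ is a map of monoids, and it is $TG$-injective by adjunction.

Let $\alpha\colon X\sm E\to E$ be the action. Since $p$ is $X$-linear, the pair
$(\alpha,f)$ satisfies (\ref{pair}). It defines a map $h\colon X\to M$ with
$qh=f$, and $h$ is a monoid map because both of its components are. As $f$ is a
$TG$-cofibration, there is a lift $\sigma\colon Y\to M$ with
\[ \sigma f=h,\qquad q\sigma=\id_Y. \]

\emph{Step 4: evaluate at the unit.}
The map $\sigma$ is a pair $(a,\id_Y)$, where $a\colon Y\sm E\to E$ satisfies
$pa=\mu(Y\sm p)$ and $a(f\sm E)=\alpha$. Put
\[ s=a(Y\sm i\eta_X)\colon\ Y\longrightarrow E. \]
Since $pi\eta_X=\eta_Y$ and $i$ is $X$-linear,
\[ ps=\mu(Y\sm\eta_Y)=\id_Y,\qquad sf=\alpha(X\sm i\eta_X)=i. \]
Together with $pi=f$, these equations make $f$ a retract of $i$.
\end{proof}

\appendix
\section{Cofibrantly generated model categories}

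An object $K$ of a cocomplete category is \emph{small} (relative to the whole
category) if $\mathrm{Hom}(K,-)$ preserves colimits of $\lambda$-sequences for
all sufficiently large regular cardinals $\lambda$. Here a $\lambda$-sequence
is a chain indexed by $\lambda$ which is continuous at limit ordinals. We use
Quillen's small object argument in the following form.

\begin{lemma}[{[Hi, Prop.\ 10.5.16]}]\label{small}
Let $G$ be a set of maps with small domains in a cocomplete category. Then
every map factors as a regular $G$-cofibration followed by a $G$-injective.
Consequently, each $G$-cofibration is a retract of a regular one.
\end{lemma}

A complete and cocomplete model category is \emph{cofibrantly generated} by
sets of maps $I$ and $J$ if its acyclic fibrations are the $I$-injectives, its
fibrations are the $J$-injectives, and the domains of $I$ and $J$ are small.
Its cofibrations and acyclic cofibrations are then $I\cof$ and $J\cof$. The
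usual definition asks only for smallness relative to the regular cofibrations.
This makes no difference here, since all objects of $\C$ are assumed small.

If a triple $T$ on a complete and cocomplete category preserves filtered
colimits, then the category of $T$-algebras is complete and cocomplete, and the
forgetful functor preserves filtered colimits [Bor, Props.\ 4.3.1, 4.3.2,
4.3.6]. This leads to the standard transfer principle; cf.\ [Cr, Thm.\ 3.3] and
[SS1, Lemma A.3].

\begin{lemma}\label{transfer}
Let $\C$ be a model category, cofibrantly generated by $I$ and $J$, in which
all objects are small. Let $T$ be a triple on $\C$ which preserves filtered
colimits, with free algebra functor $F$. If all $FJ$-cofibrations are weak
equivalences in $\C$, then the $T$-algebras form a model category, cofibrantly
generated by $FI$ and $FJ$, whose weak equivalences and fibrations are detected
in $\C$.
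\end{lemma}

\begin{proof}
By adjunction, free algebras are small, the $FJ$-injectives are the fibrations,
and the $FI$-injectives are the acyclic fibrations. So the cofibrations are the
$FI$-cofibrations. The retract and two-out-of-three axioms are immediate. Once
we know that the acyclic cofibrations are the $FJ$-cofibrations, both lifting
axioms hold by definition, and Lemma \ref{small} gives both factorizations.

An $FJ$-cofibration lifts against all fibrations, so it is a cofibration, and
it is acyclic by hypothesis. Conversely, factor an acyclic cofibration as
$f=pi$ with $i\in FJ\cof$ and $p$ a fibration. Then $p$ is acyclic by
two-out-of-three. So $f$ lifts against $p$ and is a retract of $i$.
\end{proof}

\section*{References}

\small
\begin{list}{}{\setlength{\leftmargin}{1.5cm}\setlength{\labelwidth}{1.3cm}%
\renewcommand{\makelabel}[1]{[#1]\hfil}}

\item[BB] M.\ A.\ Batanin, C.\ Berger: Homotopy theory for algebras over
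polynomial monads, Theory Appl.\ Categ.\ 32 (2017); arXiv:1305.0086

\item[BM] C.\ Berger, I.\ Moerdijk: Axiomatic homotopy theory for operads,
Comment.\ Math.\ Helv.\ 78 (2003); arXiv:math/0206094

\item[Bor] F.\ Borceux: Handbook of Categorical Algebra 2, Cambridge University
Press (1994)

\item[Cr] S.\ E.\ Crans: Quillen closed model structures for sheaves, J.\ Pure
Appl.\ Algebra 101 (1995), 35--57

\item[Ha] J.\ E.\ Harper: Homotopy theory of modules over operads and
non-$\Sigma$ operads in monoidal model categories, J.\ Pure Appl.\ Algebra 214
(2010); arXiv:0801.0191

\item[Hi] P.\ S.\ Hirschhorn: Model Categories and Their Localizations,
Mathematical Surveys and Monographs 99, AMS (2003)

\item[K] G.\ M.\ Kelly: A unified treatment of transfinite constructions for
free algebras, free monoids, colimits, associated sheaves, and so on, Bull.\
Austral.\ Math.\ Soc.\ 22 (1980), 1--83

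\item[MacL] S.\ Mac Lane: Categories for the Working Mathematician, Springer
(1971)

\item[Mu] F.\ Muro: Homotopy theory of nonsymmetric operads, Algebr.\ Geom.\
Topol.\ 11 (2011); arXiv:1101.1634

\item[PS] D.\ Pavlov, J.\ Scholbach: Admissibility and rectification of colored
symmetric operads, J.\ Topol.\ 11 (2018); arXiv:1410.5675

\item[Q] D.\ Quillen: Homotopical Algebra, Springer Lecture Notes 43 (1967)

\item[R] C.\ Rezk: Spaces of algebra structures and cohomology of operads,
thesis, MIT (1996)

\item[SS1] S.\ Schwede, B.\ E.\ Shipley: Algebras and modules in monoidal model
categories, preprint (January 1998), arXiv:math/9801082

\item[SS2] S.\ Schwede, B.\ E.\ Shipley: Algebras and modules in monoidal model
categories, Proc.\ London Math.\ Soc.\ (3) 80 (2000), 491--511

\item[vdW] B.\ L.\ van der Waerden: Free products of groups, Amer.\ J.\ Math.\
70 (1948), 527--528

\end{list}

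\end{document}
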